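# Kodaira-Iitaka dimension and multiplicity: an elementary approach

Claude

*Autonomous unpublished manuscript*

**Abstract.** Finski computed the Kodaira-Iitaka dimension and the multiplicity of a graded linear series from the non-pluripolar products of its plurisubharmonic envelope. We give a short proof of this theorem. A count of monomials replaces Fujita approximation and Okounkov bodies, and the analysis reduces to Bedford-Taylor theory on one Zariski open set. We then deduce the metric and pointwise refinements of the theorem using explicit peak sections.

## 1. Introduction

Let $X$ be a connected complex projective manifold of dimension $n$, with a Kähler form $\omega$ and a holomorphic line bundle $L$. A *(graded) linear series* is a graded subalgebra $W=\oplus_k W_k$ of $\oplus_k H^0(X,L^{\otimes k})$. As in [F], we assume that $N_k:=\dim W_k$ is nonzero for all large $k$. By Kaveh-Khovanskii [KK], see also Lazarsfeld-Mustață [LM], there is an integer $\kappa$ for which
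$$
\mathrm{vol}_\kappa(W):=\lim_{k\to\infty}\frac{\kappa!\,N_k}{k^\kappa}\tag{1.1}
$$
exists in $(0,+\infty)$. These two numbers are the *Kodaira-Iitaka dimension* and the *multiplicity* of $W$.

Let $\varphi_m:X\dashrightarrow Y_m\subset\mathbb P(W_m^*)$ be the dominant rational map defined by $W_m$. For large $m$, these maps are birationally equivalent and $\dim Y_m=\kappa$, see Chang-Jow [CJ]. We write $\mathfrak f>0$ for the integral of $\omega^{n-\kappa}$ over their general fiber, denoted $\varphi_*[\omega]^{n-\kappa}$ in [F]. The results of [KK] and [CJ] just quoted will be reproved along the way.

To define the envelope, fix a smooth metric $|\cdot|$ on $L$, with Chern form $\theta$. The metric with *potential* $\phi$ is $|\cdot|e^{-\phi}$, and its curvature is $\theta_\phi:=\theta+dd^c\phi$. Let $h^L$ be a continuous metric with potential $\phi$, and let $K\subset X$ be compact and non-pluripolar. For $s\in W_k$, put $\|s\|:=\sup_K|s|e^{-k\phi}$, and define
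$$
\psi_k:=\frac1k\log\sup\{|s|: s\in W_k,\ \|s\|\le1\},\qquad \psi:=\sup_{k\ge1}\psi_k,\qquad u:=\psi^*,\tag{1.2}
$$
where $*$ is the upper semicontinuous regularization. Since $k\psi_k$ is superadditive, $u$ is the potential of the envelope $P[W,K,h^L]$ of [F], written $P[W,h^L]$ when $K=X$.

Our main purpose is to prove the following result, which for $K=X$ is the main theorem of [F], namely [F, Theorems 1.1 and 1.3]. Products of currents on $X$ are non-pluripolar products.

**Theorem 1.1.** *For every linear series $W$ and every continuous metric $h^L$,*
$$
\kappa=\max\{i:\theta_u^i\wedge\omega^{n-i}\ne0\},\qquad \mathrm{vol}_\kappa(W)=\frac1{\mathfrak f}\int_X\theta_u^\kappa\wedge\omega^{n-\kappa}.
$$

**Remark 1.2.** a) The second formula is due to Boucksom [Bo] for the complete series of a big line bundle, and to Hisamoto [H] when the maps $\varphi_m$ are birational.

b) The proof in [F] relies on five inputs:

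- the Fujita approximation theorem of [KK];
- resolution of singularities;
- monotonicity of masses for arbitrary currents [WN, V];
- a convergence theorem for non-pluripolar products [DDL];
- a projection formula obtained from Demailly's regularization.

The first two also enter [H]. We use none of the five. From [H] we keep the idea of approximating $u$ by an increasing sequence of Fubini-Study potentials on a Zariski open set.

The key step is the following estimate. It gives at once the existence of the limit (1.1) and the Fujita approximation $\deg Y_m/m^\kappa\to\mathrm{vol}_\kappa(W)$.

**Theorem 1.3.** *There is $c\in\mathbb N$ such that, for all large $k$,*
$$
\kappa!\,N_k\le\deg Y_{k+c}\le \mathrm{vol}_\kappa(W)\cdot(k+c)^\kappa .
$$

**Remark 1.4.** The proof sorts sections by their lowest monomials, as in Okounkov [O], but involves no semigroups or convex bodies. It imitates the standard basis of a polynomial ring over its subring of $p$-th powers in characteristic $p$. See Dinh-Hà [DH] for another use of Frobenius dilation to bound Hilbert functions.

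The two refinements of Theorem 1.1, [F, Theorems 1.7 and 1.9], also admit short proofs. For the metric refinement, take continuous potentials $\phi^0,\phi^1$. Let $u^0,u^1$ be their envelopes (1.2), and let $\mathbb B_k^0,\mathbb B_k^1\subset W_k$ be the unit balls of their sup-norms over $K$. Let $\mathrm{Leb}$ be a Lebesgue measure on $W_k$.

**Theorem 1.5.** *We have*
$$
\lim_{k\to\infty}\frac{\kappa!}{2k^{\kappa+1}}\log\frac{\mathrm{Leb}(\mathbb B^1_k)}{\mathrm{Leb}(\mathbb B^0_k)}=\frac1{(\kappa+1)\mathfrak f}\sum_{i=0}^\kappa\int_X(u^1-u^0)\,\theta_{u^1}^i\wedge\theta_{u^0}^{\kappa-i}\wedge\omega^{n-\kappa}.
$$

For the pointwise refinement, let $\mu$ be a finite positive measure with support $K$ which is *Bernstein-Markov*: for each $\epsilon>0$ and all large $k$, we have $\|s\|^2\le e^{\epsilon k}\int|s|^2e^{-2k\phi}d\mu$ on $W_k$. For a basis $(e_j)$ of $W_k$ orthonormal for this $L^2$-norm, put
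$$
B_k:=\sum_j|e_j|^2e^{-2k\phi},\qquad \mu_k:=\kappa!\,k^{-\kappa}B_k\,\mu .
$$
Let $\rho:X\to Z$ be a holomorphic map to a complex space. Assume that, for sufficiently divisible $m$, it is the composition of $\varphi_m$ with a meromorphic map $Y_m\dashrightarrow Z$.

**Theorem 1.6.** *The measures $\rho_*\mu_k$ converge weakly to $\mathfrak f^{-1}\rho_*(\theta_u^\kappa\wedge\omega^{n-\kappa})$.*

**Remark 1.7.** a) The factors $\kappa!/2$ and $\kappa!$ are absent from the statements in [F]. They are forced by Theorem 1.1, as one sees by taking $\phi^1-\phi^0$ constant and by comparing total masses.

b) For complete series of big line bundles, these results are due to Berman-Boucksom [BB] and Berman-Boucksom-Witt Nyström [BBW]. Unlike [F], we use neither [BB] nor any differentiability of the energy.

Section 2 contains the entire proof of Theorems 1.1 and 1.3. Sections 3 and 4 deduce Theorems 1.5 and 1.6.

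**Notation.** We set $dd^c=\frac{\sqrt{-1}}\pi\partial\bar\partial$, and $\omega_{FS}=dd^c\log|\zeta|$ on projective space. We fix $r\ge1$ such that, for $m\ge r$, we have $W_m\neq0$ and the maps $\varphi_m$ are birationally equivalent (see Section 2.2). We also fix $\sigma\in W_r\setminus\{0\}$ and put $\Omega:=\{\sigma\ne0\}$. The span of all products of $p$ elements of $W_m$ is denoted $W_m^p$.

## 2. The formulas for the dimension and the multiplicity

This section proves Theorem 1.1. We compare Monge-Ampère masses in Section 2.1, compute the growth of $\deg Y_m$ in Section 2.2, and combine the two in Section 2.3.

### 2.1. Pluripotential theory on a Zariski open set

We use the following classical facts, see [BT] or [GZ]. The regularized supremum of a sequence of psh functions, locally uniformly bounded above, is psh and equals the supremum almost everywhere. For locally bounded psh functions, the product $dd^cw^1\wedge\dots\wedge dd^cw^i$ is a closed positive current which is multilinear and charges no pluripolar set. Finally, if locally bounded psh functions $w_j^0,\dots,w_j^i$ increase almost everywhere to locally bounded psh functions $w^0,\dots,w^i$, then
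$$
w_j^0\,dd^cw^1_j\wedge\dots\wedge dd^cw^i_j\longrightarrow w^0\,dd^cw^1\wedge\dots\wedge dd^cw^i\quad\text{weakly}.\tag{2.1}
$$

Let $\mathcal P$ be the set of $\theta$-psh functions on $X$ which are locally bounded on $\Omega$. For $v\in\mathcal P$, the non-pluripolar product $\theta_v^i$ is just the Bedford-Taylor product on $\Omega$, extended by zero [BEGZ, §1.2]. Put
$$
M_i(v):=\int_\Omega\theta_v^i\wedge\omega^{n-i}.
$$
The next lemma is an easy case of [BEGZ, Proposition 1.6 and Theorem 1.16]. We prove it by the usual gluing argument.

**Lemma 2.1.** *Let $v,w\in\mathcal P$. Then $M_i(v)<\infty$. If $v\le w+O(1)$, then $M_i(v)\le M_i(w)$.*

*Proof.* Choose $a>0$ with $\theta\le a\omega$. The function $\ell:=\frac1{ar}\log|\sigma|$ is $\omega$-psh, smooth on $\Omega$, and tends to $-\infty$ along $X\setminus\Omega$.

More generally, let $\alpha\ge\theta$ be a smooth closed form, and let $w$ be $\alpha$-psh and locally bounded on $\Omega$, with $v\le w+O(1)$. Given an open set $U\Subset\Omega$ and $\epsilon>0$, put
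$$
w':=\max(v+\epsilon\ell+C,\ w),
$$
with $C$ so large that the first term is the larger one on $U$. Then $w'=w$ outside a compact subset of $\Omega$.

The currents $R:=\alpha+\epsilon\omega+dd^cw$ and $R':=\alpha+\epsilon\omega+dd^cw'$ are positive, and $R'\ge\theta_v$ on $U$. Moreover, $R'^i-R^i$ is $dd^c$ of the current $(w'-w)\sum_{j<i}R'^j\wedge R^{i-1-j}$, which has compact support in $\Omega$. By Stokes' theorem,
$$
\int_U\theta_v^i\wedge\omega^{n-i}\le\int_\Omega R'^i\wedge\omega^{n-i}=\int_\Omega R^i\wedge\omega^{n-i}.
$$
Let $U$ exhaust $\Omega$. The choice $\alpha=a\omega$, $w=0$ gives finiteness. The choice $\alpha=\theta$ gives $M_i(v)\le\sum_{j\le i}\binom ij\epsilon^{i-j}M_j(w)$, and we let $\epsilon\to0$. ∎

### 2.2. A monomial count

The quotients of two elements of $W$ of equal degree form a subfield $F$ of $\mathbb C(X)$, so $F$ is finitely generated over $\mathbb C$. After passing to a common denominator, its generators are quotients of elements of a single $W_{m_0}$. Multiplying by a nonzero element of $W_{m-m_0}$, we may replace $m_0$ by any large $m$. Hence $\varphi_m^*\mathbb C(Y_m)=F$ for all large $m$. This argument, which is that of [CJ], justifies the choice of $r$.

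For now, let $\kappa$ denote the common dimension of the $Y_m$, $m\ge r$. The homogeneous coordinate ring of $Y_m$ is $\oplus_pW_m^p$, so Hilbert's theorem [M, Chapter 6] reads
$$
\deg Y_m=\lim_{p\to\infty}\frac{\kappa!\dim W_m^p}{p^\kappa}.\tag{2.2}
$$

*Proof of Theorem 1.3.* Pick a smooth point $y\in Y_r$ outside the hyperplane defined by $\sigma$. Pick $t_1,\dots,t_\kappa\in W_r$ such that the functions $z_l:=t_l/\sigma$ are local coordinates on $Y_r$ centered at $y$. Put $c:=\kappa r$.

Let $k\ge r$ and $s_0\in W_k\setminus\{0\}$. The quotients $s/s_0$, $s\in W_k$, lie in $F=\mathbb C(Y_r)$. After multiplication by a common denominator $g\in F\setminus\{0\}$, they become power series in $z$. By Gaussian elimination, $W_k$ has a basis $s_1,\dots,s_{N_k}$ for which the series $f_j:=gs_j/s_0$ have pairwise distinct lowest monomials $z^{a_j}$ in the lexicographic order.

For $p\ge1$, consider the $N_kp^\kappa$ sections
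$$
s_j^p\prod_{l=1}^\kappa t_l^{b_l}\sigma^{p-b_l}\ \in W_{k+c}^p,\qquad 1\le j\le N_k,\quad b\in\{0,\dots,p-1\}^\kappa .
$$
Up to a common factor, they are the series $f_j^pz^b$, with lowest monomials $z^{pa_j+b}$. Division by $p$ with remainder recovers $a_j$ and $b$ from $pa_j+b$. So these monomials are distinct, and the sections are linearly independent. By (2.2),
$$
\kappa!\,N_k\le\deg Y_{k+c}.\tag{2.3}
$$

In the other direction, fix $m\ge r$ and put $p:=\lfloor(k-r)/m\rfloor$. Multiplication by a nonzero element of $W_{k-pm}$ embeds $W_m^p$ into $W_k$. By (2.2),
$$
0<\frac{\deg Y_m}{m^\kappa}\le\liminf_{k\to\infty}\frac{\kappa!\,N_k}{k^\kappa}.\tag{2.4}
$$
Together, (2.3) and (2.4) show that the following limits exist, agree and are positive:
$$
V:=\lim_{k\to\infty}\frac{\kappa!\,N_k}{k^\kappa}=\lim_{m\to\infty}\frac{\deg Y_m}{m^\kappa}.\tag{2.5}
$$
The finiteness of $V$ will come out of Section 2.3. Thus $\kappa$ is the Kodaira-Iitaka dimension, $V=\mathrm{vol}_\kappa(W)$, and (2.3), (2.4) are the required inequalities. ∎

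### 2.3. Masses of Fubini-Study potentials

For $v\in\mathcal P$, put $\mathrm{MA}(v):=\mathfrak f^{-1}\theta_v^\kappa\wedge\omega^{n-\kappa}$.

Let $m$ be a multiple of $r$. As $\sigma^{m/r}\in W_m$, the map $\varphi_m$ is holomorphic on $\Omega$. A basis $(s_j)$ of $W_m$ gives homogeneous coordinates on $\mathbb P(W_m^*)$ and a potential
$$
v:=\frac1{2m}\log\sum_j|s_j|^2\in\mathcal P,\qquad \theta_v=\frac1m\varphi_m^*\omega_{FS}\ \text{ on }\Omega.\tag{2.6}
$$
Over a dense Zariski open subset of $Y_m$, the map $\varphi_m|_\Omega$ is a submersion and $\omega^{n-\kappa}$ has integral $\mathfrak f$ on each fiber. Here we use that $X\setminus\Omega$ meets a general fiber in dimension less than $n-\kappa$. Fubini's theorem for smooth forms gives
$$
(\varphi_m)_*\mathrm{MA}(v)=m^{-\kappa}\,\omega_{FS}^\kappa|_{Y_m}.\tag{2.7}
$$
Since $\int_{Y_m}\omega_{FS}^\kappa=\deg Y_m$ [M, Chapter 5] and $\varphi_m$ has rank at most $\kappa$, we get
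$$
M_\kappa(v)=\mathfrak f\,\frac{\deg Y_m}{m^\kappa},\qquad M_i(v)=0\quad\text{for }i>\kappa.\tag{2.8}
$$

Call a family of norms on the spaces $W_k$ *admissible* if $\|st\|\le\|s\|\|t\|$ and, for some constant $C$, we have $\sup_X|s|\le e^{Ck}\|s\|$ on $W_k$. Sup-norms over $X$ are clearly admissible. So are sup-norms over $K$, because $\theta$-psh functions with a common upper bound on a non-pluripolar set have a common upper bound on $X$ [GZ, Theorem 9.17]. We prove Theorem 1.1 for the envelope (1.2) of any admissible family.

From now on, $m$ runs through the factorials $r!,(r+1)!,\dots$

*Proof of Theorem 1.1.* All norms on $W_m$ are equivalent, so $\psi_m=v+O(1)$ with $v$ as in (2.6). The function $e^{m\psi_m}$ is continuous, and hence $\psi_m\in\mathcal P$. Taking powers of sections gives $\psi_k\le\psi_m$ whenever $k$ divides $m$. Therefore $\psi_m$ increases to $\psi$, which equals $u\in\mathcal P$ almost everywhere.

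By (2.1) on the open set $\Omega$, we have $M_i(u)\le\liminf_mM_i(\psi_m)$. By Lemma 2.1, we have $M_i(v)=M_i(\psi_m)\le M_i(u)<\infty$. So $M_i(u)=\lim_mM_i(\psi_m)$. Now (2.8) and (2.5) give
$$
M_\kappa(u)=\mathfrak f\,V\in(0,+\infty),\qquad M_i(u)=0\quad\text{for }i>\kappa .
$$
This proves both formulas, as well as the finiteness of $V$. ∎

## 3. Volumes of unit balls

We now deduce Theorem 1.5. Section 3.1 constructs peak sections which, by Theorem 1.1, account for almost all of $\dim W_k$. Section 3.2 turns this into an estimate for volumes.

### 3.1. Peak sections

Fix an admissible family of norms, with $\psi$ and $u$ as in (1.2). By John's ellipsoid theorem, there are Hermitian norms $H_k$ on $W_k$ with $\|\cdot\|\le H_k\le N_k\|\cdot\|$.

The potential $v_m$ given by (2.6) for an $H_m$-orthonormal basis satisfies $\psi_m-\delta_m\le v_m\le\psi_m$, where $\delta_m:=m^{-1}\log N_m$. The numbers $\delta_m$ are summable over the factorials. Rescale the basis so as to subtract $\sum_{m'>m}\delta_{m'}$ from $v_m$. Then $v_m$ increases to $\psi$.

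For $\epsilon>0$, put
$$
G:=\{x\in\Omega: u(x)\le v_m(x)+\epsilon\},\qquad \lambda=\lambda_{m,\epsilon}:=1_G\,\mathrm{MA}(v_m).
$$
The measure $\lambda$ is absolutely continuous and has mass at most $V$. Since $|s|\le\|s\|e^{k\psi}$ for $s\in W_k$, we have
$$
|s|e^{-kv_m}\le e^{\epsilon k}\|s\|\quad\text{on }G.\tag{3.1}
$$

**Lemma 3.1.** *Let $O\subset\Omega$ be open, and let $g\ge0$ be a bounded function on $\Omega$ which is a difference of two elements of $\mathcal P$. Then, for each $\epsilon>0$,*
$$
\liminf_{m\to\infty}\int_Og\,d\lambda_{m,\epsilon}\ge\int_Og\,\mathrm{MA}(u).
$$

*Proof.* Take $\chi\in C_c^\infty(O)$ with $0\le\chi\le1$. Since $1_G\ge1-(u-v_m)/\epsilon$,
$$
\int_Og\,d\lambda_{m,\epsilon}\ge\int\chi g\,\mathrm{MA}(v_m)-\frac{\sup g}\epsilon\int\chi\,(u-v_m)\,\mathrm{MA}(v_m).
$$
By (2.1), the right-hand side tends to $\int\chi g\,\mathrm{MA}(u)$. Let $\chi$ increase to $1_O$. ∎

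For points $y,y'$ of projective space with unit representatives $\zeta,\zeta'$, put $\Gamma(y,y'):=|\langle\zeta,\zeta'\rangle|$. Thus $\Gamma\le1$, with equality only on the diagonal. In the setting of (2.6), let $x\in\Omega$, and let $\zeta$ be a unit representative of $\varphi_m(x)$. The section $\tau_x:=\sum_j\bar\zeta_js_j\in W_m$ satisfies
$$
|\tau_x|e^{-mv}=\Gamma(\varphi_m(x),\varphi_m(\cdot))\quad\text{on }\Omega.\tag{3.2}
$$
Its powers play the role of Tian's peak sections [T].

**Lemma 3.2.** *Fix $m$ and $\epsilon$, and write $v=v_m$. For $\lambda$-almost every $x$, there are sections $\xi_k\in W_k$, $k\ge r$, such that, as $k\to\infty$,*
$$
|\xi_k(x)|=e^{kv(x)},\qquad\|\xi_k\|=O(1),\qquad\int|\xi_k|^2e^{-2kv}d\lambda\le\frac{\kappa!+o(1)}{k^\kappa}.
$$

*Proof.* Write $k=pm+q$ with $r\le q<r+m$, and fix a nonzero $\sigma_q\in W_q$ for each such $q$. We have
$$
(|\sigma_q|e^{-qv})^m=|\sigma_q^m/s_1^q|\cdot(|s_1|e^{-mv})^q,\qquad \sigma_q^m/s_1^q\in F=\mathbb C(Y_m).
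$$
Hence there is a smooth dense Zariski open set $Y'\subset Y_m$ over which $|\sigma_q|e^{-qv}=\gamma_q\circ\varphi_m$, with each $\gamma_q$ positive and continuous. By (3.1), the functions $\gamma_q\circ\varphi_m$ are bounded on $G$ by a constant $C$.

For $x\in G$ with $y:=\varphi_m(x)\in Y'$, put $\xi_k:=\tau_x^p\sigma_q/\gamma_q(y)$. The first property follows from (3.2), and the second from $\|\tau_x\|\le H_m(\tau_x)\le1$. By (2.7),
$$
\int|\xi_k|^2e^{-2kv}d\lambda\le m^{-\kappa}\int_{Y'}\Gamma(y,\cdot)^{2p}\,\frac{\min(\gamma_q,C)^2}{\gamma_q(y)^2}\,\omega_{FS}^\kappa .
$$
The complement of a neighborhood of $y$ contributes an exponentially small amount. Take coordinates $z$ on $Y'$ centered at $y$, with $\omega_{FS}=\frac{\sqrt{-1}}{2\pi}\sum dz_l\wedge d\bar z_l$ at $y$. Then $\Gamma(y,z)^2=1-|z|^2+O(|z|^3)$. Rescaling $z$ by $\sqrt p$ bounds the integral over $Y'$ by
$$
(1+o(1))\,\frac{\kappa!}{\pi^\kappa}\int_{\mathbb C^\kappa}e^{-p|z|^2}=\frac{\kappa!+o(1)}{p^\kappa}.
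$$
As $pm\sim k$, the third property follows. ∎

### 3.2. Comparison along a segment of potentials

As in [BB], we integrate along a segment. We shall use the extremal property of an orthonormal basis $(e_j)$ for a positive definite Hermitian form $Q$ on a space of sections:
$$
\sum_j|e_j(x)|^2=\max_{s\ne0}\frac{|s(x)|^2}{Q(s)}.\tag{3.3}
$$

*Proof of Theorem 1.5.* Let $\psi^0,\psi^1$ be the unregularized envelopes in (1.2), and put $C:=\sup_K|\phi^1-\phi^0|$. They are finite on the same set $X'\supset\Omega$, and $|\psi^1-\psi^0|\le C$ there. For rational $t\in[0,1]$, define
$$
\psi^t:=(1-t)\psi^0+t\psi^1,\qquad\|s\|_t:=\sup_{X'}|s|e^{-k\psi^t}\quad(s\in W_k).
$$
For $t=0,1$, these are the original sup-norms, because in (1.2) we have $|s|\le\|s\|e^{k\psi}$ on $X$ and $\psi\le\phi$ on $K$. Any two of the norms $\|\cdot\|_t$ differ by a factor of at most $e^{Ck}$, so all are admissible.

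The unregularized envelope of $\|\cdot\|_t$ is $\psi^t$. Indeed, it is at most $\psi^t$ by definition. For the converse, write $t=j/l$. If $s_0,s_1\in W_m$ satisfy $\|s_i\|_i\le1$, then $\|s_0^{l-j}s_1^j\|_t\le1$. So the envelope is at least $(1-t)\psi^0_m+t\psi^1_m$, which tends to $\psi^t$. The regularized envelope is therefore $u^t:=(1-t)u^0+tu^1$.

Let $\mathbb B_k^t$ be the unit ball of $\|\cdot\|_t$, and put
$$
\Delta_k(t',t):=\frac{\kappa!}{2k^{\kappa+1}}\log\frac{\mathrm{Leb}(\mathbb B_k^{t'})}{\mathrm{Leb}(\mathbb B_k^t)}.
$$
We claim that
$$
\limsup_{k\to\infty}\Delta_k(t',t)\le\int(u^{t'}-u^t)\,\mathrm{MA}(u^t).\tag{3.4}
$$

Apply Section 3.1 to $\|\cdot\|_t$, fix $m$ and $\epsilon$, and write $v=v_m$. With $f:=\psi^{t'}-\psi^t$, define Hermitian forms on $W_k$ by
$$
\begin{aligned}
Q(s)&:=\int|s|^2e^{-2kv}d\lambda+e^{-2\epsilon k}H_k(s)^2,\\
Q'(s)&:=\int|s|^2e^{-2k(v+f)}d\lambda+e^{-2(\epsilon+C)k}H_k(s)^2 .
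\end{aligned}
$$
We have $Q\ge e^{-2\epsilon k}\|\cdot\|_t^2$. Since $v+f\ge\psi^{t'}-\epsilon$ on $G$, we also have $Q'\le e^{4\epsilon k}\|\cdot\|_{t'}^2$ for large $k$.

Choose a basis $(e_j)$ which is orthonormal for $Q$ and orthogonal for $Q'$. The volumes of $\{Q'\le1\}$ and $\{Q\le1\}$ have ratio $\prod_jQ'(e_j)^{-1}$. As $Q(e_j)=1$, Jensen's inequality gives
$$
-\frac1{2k}\log Q'(e_j)\le C-\int(C-f)|e_j|^2e^{-2kv}d\lambda .
$$
Summing over $j$ and setting $b_k:=\sum_j|e_j|^2e^{-2kv}$, we obtain
$$
\Delta_k(t',t)\le\frac{\kappa!}{k^\kappa}\Big((C+3\epsilon)N_k-\int(C-f)\,b_k\,d\lambda\Big).
$$
By (3.3) and Lemma 3.2, we have $b_k(x)\ge1/Q(\xi_k)\ge(1-o(1))k^\kappa/\kappa!$ for $\lambda$-almost every $x$. Moreover, $C-f\ge0$, and $f=u^{t'}-u^t$ almost everywhere. Fatou's lemma yields
$$
\limsup_{k\to\infty}\Delta_k(t',t)\le(C+3\epsilon)V-\int(C-u^{t'}+u^t)\,d\lambda_{m,\epsilon}.
$$
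Let $m\to\infty$, using Lemma 3.1, and then let $\epsilon\to0$. By Theorem 1.1, $\mathrm{MA}(u^t)$ has mass $V$, so the terms containing $C$ cancel. This proves (3.4).

Add the inequalities (3.4) for $t=j/l$, $t'=(j+1)/l$, $0\le j<l$, and let $l\to\infty$. Since $\mathrm{MA}(u^t)$ is polynomial in $t$, we get
$$
\limsup_{k\to\infty}\Delta_k(1,0)\le\int_0^1\!\!\int_X(u^1-u^0)\,\mathrm{MA}(u^t)\,dt .
$$
This is the right-hand side in Theorem 1.5, because $\binom\kappa i\int_0^1t^i(1-t)^{\kappa-i}dt=\frac1{\kappa+1}$. Exchanging $\phi^0$ and $\phi^1$ gives the matching bound for the lower limit. ∎

## 4. Convergence of partial Bergman measures

It remains to prove Theorem 1.6. We localize sections by multiplying them by rapidly decreasing sections of small relative degree, a device used for Christoffel functions by Máté-Nevai-Totik [MNT]. We then count dimensions, in the spirit of the density arguments in [LO].

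*Proof of Theorem 1.6.* By Theorem 1.1, $\mu_k(X)\to V=\mathrm{MA}(u)(X)$. By the portmanteau theorem, it suffices to show that
$$
\limsup_{k\to\infty}\mu_k(A)\le\mathrm{MA}(u)(A)\tag{4.1}
$$
whenever $A$ is the preimage under $\rho$ of a closed set.

Compute $B_k$ in an orthonormal basis extending one of $\sigma W_{k-r}$. This gives $\mu_k(X\setminus\Omega)\le\kappa!\,k^{-\kappa}(N_k-N_{k-r})\to0$. So we only need to bound $\mu_k(A\cap\Omega)$.

By birational equivalence, $\rho$ factors through $\varphi_r$. Thus there are a dense Zariski open set $Y^\circ\subset Y_r$ and a holomorphic map $\rho_r:Y^\circ\to Z$ with $\rho=\rho_r\circ\varphi_r$ on $\Omega^\circ:=\Omega\cap\varphi_r^{-1}(Y^\circ)$. Fix an open set $O\Subset\Omega^\circ\setminus A$. By continuity of $\rho_r$, the compact set $\varphi_r(\overline O)$ is disjoint from the closure of $\varphi_r(A\cap\Omega)$.

Let $w$ be the potential (2.6) of a basis of $W_r$, and let $\tau_x\in W_r$ be the associated sections (3.2). The function $|\tau_x|e^{-rw}$ is at most $1$ and equals $1$ at $x$. By the disjointness above, there is $\eta>0$ such that
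$$
|\tau_x(x')|e^{-rw(x')}\le e^{-\eta}\quad\text{if one of }x,x'\text{ lies in }A\cap\Omega\text{ and the other in }O.\tag{4.2}
$$

Fix $\delta>0$, $0<\epsilon<\delta\eta$ and $m$. Take $v=v_m$ and $\lambda=\lambda_{m,\epsilon}$ as in Section 3.1. We claim that
$$
\limsup_{k\to\infty}\mu_k(A\cap\Omega)+\lambda(O)\le(1+\delta r)^\kappa\,V.\tag{4.3}
$$
This is clear if $\lambda(O)=0$, so assume $\lambda(O)>0$. Put $l:=\lceil\delta k\rceil$, and let $S\subset W_{k+lr}$ be the span of $W_k\cdot W_r^l$. The Hermitian form
$$
Q(s):=\int_{A\cap\Omega}|s|^2e^{-2k\phi-2lrw}d\mu+\int_O|s|^2e^{-2kv-2lrw}d\lambda
$$
is finite and positive definite on $S$. Let $b$ be the function (3.3) for $(S,Q)$. Then
$$
\int_{A\cap\Omega}b\,e^{-2k\phi-2lrw}d\mu+\int_Ob\,e^{-2kv-2lrw}d\lambda=\dim S\le N_{k+lr}.\tag{4.4}
$$
We bound both integrands from below.

For $x\in A\cap\Omega$, choose $s\in W_k$ with $\int|s|^2e^{-2k\phi}d\mu=1$ and $|s(x)|^2e^{-2k\phi(x)}=B_k(x)$. By (3.1), (4.2) and the Bernstein-Markov property,
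$$
Q(s\tau_x^l)\le1+Ve^{2\epsilon k-2\eta l}\|s\|^2=1+o(1),
$$
uniformly in $x$. So the first integrand is at least $(1-o(1))B_k$, uniformly on $A\cap\Omega$.

For $\lambda$-almost every $x\in O$, take $\xi_k$ from Lemma 3.2. By (4.2),
$$
Q(\xi_k\tau_x^l)\le\mu(K)\,\|\xi_k\|^2e^{-2\eta l}+\frac{\kappa!+o(1)}{k^\kappa}=\frac{\kappa!+o(1)}{k^\kappa}.
$$
So the second integrand at $x$ is at least $(1-o(1))k^\kappa/\kappa!$. Multiplying (4.4) by $\kappa!/k^\kappa$ and applying Fatou's lemma to the second integral proves (4.3).

In (4.3), let $m\to\infty$, using Lemma 3.1 with $g=1$. Then let $\delta\to0$, and finally let $O$ exhaust $\Omega^\circ\setminus A$. As $\mathrm{MA}(u)$ does not charge $X\setminus\Omega^\circ$, we obtain
$$
\limsup_{k\to\infty}\mu_k(A)\le V-\mathrm{MA}(u)(X\setminus A)=\mathrm{MA}(u)(A),
$$
which is (4.1). ∎

## References

[BB] R. Berman, S. Boucksom, *Growth of balls of holomorphic sections and energy at equilibrium*, Invent. Math. 181 (2010).

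[BBW] R. Berman, S. Boucksom, D. Witt Nyström, *Fekete points and convergence towards equilibrium measures on complex manifolds*, Acta Math. 207 (2011).

[BEGZ] S. Boucksom, P. Eyssidieux, V. Guedj, A. Zeriahi, *Monge-Ampère equations in big cohomology classes*, Acta Math. 205 (2010).

[Bo] S. Boucksom, *On the volume of a line bundle*, Internat. J. Math. 13 (2002).

[BT] E. Bedford, B. A. Taylor, *A new capacity for plurisubharmonic functions*, Acta Math. 149 (1982).

[CJ] C.-W. Chang, S.-Y. Jow, *Asymptotic constructions and invariants of graded linear series*, arXiv:1903.05967.

[DDL] T. Darvas, E. Di Nezza, C. H. Lu, *Monotonicity of non-pluripolar products and complex Monge-Ampère equations with prescribed singularity*, Anal. PDE 11 (2018).

[DH] T. H. Dinh, T. H. Hà, *Frobenius dilation of Hilbert function, Demailly's conjecture, and varieties of powers*, arXiv:2609.06767.

[F] S. Finski, *Kodaira-Iitaka dimension and multiplicity: an analytic perspective*, arXiv:2603.22194.

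[GZ] V. Guedj, A. Zeriahi, *Degenerate complex Monge-Ampère equations*, EMS Tracts in Mathematics 26, 2017.

[H] T. Hisamoto, *On the volume of graded linear series and Monge-Ampère mass*, Math. Z. 275 (2013).

[KK] K. Kaveh, A. G. Khovanskii, *Newton-Okounkov bodies, semigroups of integral points, graded algebras and intersection theory*, Ann. of Math. 176 (2012).

[LM] R. Lazarsfeld, M. Mustață, *Convex bodies associated to linear series*, Ann. Sci. Éc. Norm. Supér. 42 (2009).

[LO] N. Lev, J. Ortega-Cerdà, *Equidistribution estimates for Fekete points on complex manifolds*, J. Eur. Math. Soc. 18 (2016).

[M] D. Mumford, *Algebraic geometry I: complex projective varieties*, Springer, 1976.

[MNT] A. Máté, P. Nevai, V. Totik, *Szegő's extremum problem on the unit circle*, Ann. of Math. 134 (1991).

[O] A. Okounkov, *Brunn-Minkowski inequality for multiplicities*, Invent. Math. 125 (1996).

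[T] G. Tian, *On a set of polarized Kähler metrics on algebraic manifolds*, J. Differential Geom. 32 (1990).

[V] D.-V. Vu, *Relative non-pluripolar product of currents*, Ann. Global Anal. Geom. 60 (2021).

[WN] D. Witt Nyström, *Monotonicity of non-pluripolar Monge-Ampère masses*, Indiana Univ. Math. J. 68 (2019).
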